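\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[onehalfspacing]{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Witt}{\operatorname{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Type}{\operatorname{Type}}

\title{Syzygies and the quadratic type of a line on a quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
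\maketitle

\begin{abstract}
We give a short proof of Pauli's theorem that the local index of a simple line on a quintic threefold, over a field of characteristic not 2, equals its type. The syzygies of the Gauss map assemble the Segre involutions of the line into a scheme of length three, and the theorem follows by evaluating one determinant in two ways.

We also give a short proof that the types of the lines on a general quintic threefold add up to $1445\langle1\rangle+1430\langle-1\rangle$. It deforms a quintic on which only fifteen lines have to be examined.
\end{abstract}

\section{Introduction}

The classical count of 2875 lines on a general quintic threefold has a real counterpart: the real lines carry signs, and these add up to 15 \cite{FK13,OT14}. Finashin and Kharlamov \cite{FK21} read off the sign of a line $l\subset X$ from the motion of the tangent space of $X$ along $l$. The Gauss map takes $l$ to a plane quartic, which usually has three double points. Projecting from a double point gives a map of degree two on $l$, and its deck transformation is called a \emph{Segre involution}.

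Pauli \cite{Pau22} carried this description over to any field $k$ of characteristic not 2, which is our standing assumption. The fixed points of an involution of $\PP^1$ are obtained by adjoining the square root of an element $\alpha$, called its \emph{degree}. The product of the three degrees is a square class $a\in k^\times/(k^\times)^2$. The \emph{type} of $l$ is the rank one form $\langle a\rangle$ in the Grothendieck--Witt ring $\GW(k)$; see Definition \ref{def:type} for details.

On the other hand, the lines on $X=\{f=0\}$ are the zeros of the section $\sigma_f\colon l\mapsto f|_l$ of $\mathcal E=\Sym^5\mathcal S^*\to\Gr(2,5)$, where $\mathcal S$ is the tautological bundle. Each isolated zero has a \emph{local index} in $\GW(k)$, as defined by Kass and Wickelgren \cite{KW21}. We reprove the main theorem of \cite{Pau22}, in its strong form.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{Pau22}}]\label{thm:main}
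Let $l$ be a simple $k$-line on a quintic threefold $\{f=0\}\subset\PP^4_k$. Then $\ind_l\sigma_f=\Type(l)$ in $\GW(k)$.
\end{theorem}

Our proof has two steps. First, the quadratic syzygies of the Gauss map define a subscheme $B$ of length three in a plane with coordinates $x,y,z$, and the type is the norm of $y^2-xz$ on $B$. Second, we write $y^2-xz$ as the determinant of a $2\times2$ matrix and build from it a linear map between two spaces of dimension 12. One filtration computes the determinant of this map as the local index, and another computes it as the norm.

The local indices of a section with isolated zeros add up to the Euler number $e^{\A^1}(\mathcal E)$. Its value was found by Levine \cite{Lev19}, and is derived in \cite[\S6]{Pau22} for $\operatorname{char}k\ne2,5$ by deforming the Fermat quintic. In the last section we deform a different quintic and obtain the resulting count as well.

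\begin{theorem}\label{thm:count}
Let $X$ be a quintic threefold over $k$ all of whose lines are simple, for instance a general one. Then
\[
\sum_{l\subset X}\Tr_{k(l)/k}\Type(l)=e^{\A^1}(\mathcal E)=1445\langle1\rangle+1430\langle-1\rangle\in\GW(k).
\]
\end{theorem}

We use no result of \cite{Pau22}. We do not revisit its Theorems 1.4 and 1.5, which concern the individual contributions of the lines on the Fermat quintic.

There are two earlier proofs of the equality of type and index over general fields. The one in \cite{Pau22} uses a separate normal form for each of the three ways in which the Galois orbits of three double points can fall, and then treats tacnodal quartics and double conics by further computations. Espreafico, McKean and Pauli \cite{EMP} prove the equality for general hypersurfaces of degree $2n-1$ in $\PP^{n+1}$ over perfect fields. They compare the zero loci of two functions on a space of parametrized conics with marked points, and then evaluate both functions at one point. The determinant computation below needs no normal forms and no genericity, and it works for all $n$ (Remark \ref{rem:alln}).

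Some of the ingredients are borrowed. Modelling the Gauss curve by a conic together with the centres of the Segre involutions is an idea of \cite[\S6]{FK21}, on which \cite{EMP} also rests. Locating the singularities of a rational plane curve through its syzygies is a known technique, see \cite{CKPU13}. What we add is the construction of the model as a scheme for every simple line, and the computation in Section \ref{sec:equal}. In Section \ref{sec:count}, working over a field of Laurent series is the dynamic method of \cite{Pau22}, and our quintic is suggested by the real computation of \cite{OT14}. Other routes to the Euler number use Witt-valued characteristic classes \cite{Lev19} or Hermitian $K$-theory together with the real count \cite{BW23}.

\section{The local index of a simple line}\label{sec:index}

Choose coordinates $x_1,x_2,x_3,u,v$ on $k^5$, let $e_1,e_2,e_3$ be the basis vectors dual to $x_1,x_2,x_3$, and write $V_d=k[u,v]_d$. The lines $\{x_i=a_iu+a_i'v\}$ form a chart of $\Gr(2,5)$ with coordinates $a_1,a_1',a_2,a_2',a_3,a_3'$. Over this chart the monomials $u^5,u^4v,\dots,v^5$ trivialize $\mathcal E$.

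Let $\mathcal Q$ be the quotient bundle. The bundle $\mathcal E$ is relatively oriented by the canonical isomorphisms
\[
\det T\Gr(2,5)\cong(\det\mathcal S^*)^{3}\otimes(\det\mathcal Q)^{2},\qquad\det\mathcal E\cong(\det\mathcal S^*)^{15}.
\]
They take the wedge products of our two frames to $(u\wedge v)^3\otimes(e_1\wedge e_2\wedge e_3)^2$ and $(u\wedge v)^{15}$. The ratio is a square, so the frames are compatible with the orientation for every choice of coordinates.

A zero $l$ of $\sigma_f$ is \emph{simple} if the Jacobian determinant $J$ of $\sigma_f$ in these frames is nonzero at $l$. In that case $l$ is isolated, its residue field $k(l)$ is separable over $k$, and
\[
\ind_l\sigma_f=\Tr_{k(l)/k}\langle J(l)\rangle
\]
by \cite[Lemma 9]{KW19} and \cite[Proposition 34]{KW21}. All lines on a general quintic are simple \cite[Theorem 6.34]{EH16}.

Now let $l=\{x_1=x_2=x_3=0\}$ be a $k$-line on $\{f=0\}$, and write
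\[
f\equiv x_1P_1+x_2P_2+x_3P_3\pmod{(x_1,x_2,x_3)^2},\qquad P_i\in V_4.
\]
Substituting $x_i=a_iu+a_i'v$ shows that the derivative of $\sigma_f$ at $l$ is
\[
A\colon k^6\to V_5,\qquad(a_1,a_1',\dots,a_3,a_3')\mapsto\sum_i(a_iu+a_i'v)P_i .
\]
We assume through Section \ref{sec:equal} that $l$ is simple. Then $A$ is bijective and
\begin{equation}\label{eq:index}
\ind_l\sigma_f=\langle\det A\rangle.
\end{equation}

A \emph{syzygy} is a triple of forms $(s_1,s_2,s_3)$ with $\sum s_iP_i=0$. Since $A$ is injective, there is no nonzero linear syzygy over any extension of $k$. Hence the $P_i$ span a space $W$ of dimension three, and no two independent elements of $W$ have a common cubic factor. Since $A$ is surjective, the $P_i$ have no common zero.

\section{Segre involutions and the type}

\subsection{The definition}

The Gauss map of $l$ is $C=(P_1:P_2:P_3)\colon l\to\PP^2$. Let $L/k$ be a field extension and $M\in\PP^2(L)$. The lines through $M$ pull back to a two-dimensional subspace $W_M\subset W\otimes L$. The greatest common divisor $Q$ of $W_M$ cuts out the fibre $C^{-1}(M)$, and it has degree at most two by the previous paragraph.

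We call $M$ a \emph{double point} if $\deg Q=2$. Then $W_M=Q\cdot U_M$, where $U_M\subset V_2\otimes L$ is a pencil without base points. The involution of the double cover $l_L\to\PP^1_L$ given by $U_M$ is the \emph{Segre involution} of $M$. Its \emph{degree} $\alpha_M\in L^\times/(L^\times)^2$ is the discriminant of its fixed point scheme.

The image of $C$ is not a line, so there are two possibilities. If $C$ is birational onto a quartic, the double points are the singular points of that quartic, and their $\delta$-invariants over $\bar k$ add up to 3. Otherwise $C$ is a double cover of a smooth conic. Then every point of the conic is a double point, and all of them give the same pencil, namely the one defining the cover.

\begin{definition}[{\cite[Definition 3.5 and \S4.2]{Pau22}}]\label{def:type}
If $C$ is birational onto its image, set
\[
\Type(l)=\Big\langle\prod_MN_{k(M)/k}(\alpha_M)^{\delta_M}\Big\rangle .
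\]
Here $M$ runs over the singular closed points of the image, and $\delta_M$ is the $\delta$-invariant of a geometric point above $M$. Thus a node counts once and a tacnode twice. If $C$ is a double cover of a conic, set $\Type(l)=\langle\alpha\rangle$, where $\alpha$ is the degree of the covering involution.
\end{definition}

\subsection{The scheme of Segre involutions}

Let $R=k[x,y,z]$ and $\Pi=\operatorname{Proj}R$. For $g\in R$ put $\bar g=g(u^2,uv,v^2)$. We use this to identify $R_1$ with $V_2$. The linear forms vanishing at a point $b\in\Pi$ then form a pencil $U_b$ of binary quadrics, and every pencil arises from a unique point. The pencil has a base point exactly when $b$ lies on the conic defined by
\[
\Delta=y^2-xz .
\]
If $b=(x:y:z)$ is not on this conic, the involution given by $U_b$ fixes $(u_0:v_0)$ exactly when $(v_0u-u_0v)^2\in U_b$, that is, when $xv_0^2-2yu_0v_0+zu_0^2=0$. So \emph{the degree of this involution is $\Delta(b)$}.

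The map $V_2^3\to V_6$, $(s_i)\mapsto\sum s_iP_i$, is surjective because $A$ is. The quadratic syzygies therefore form a space of dimension $9-7=2$. Use a basis of it as the rows of a $2\times3$ matrix $\Sigma$ with entries in $V_2=R_1$. Let $F=(F_1,F_2,F_3)\in R_2^3$ be the cross product of the rows, and let $B\subset\Pi$ be the scheme $F_1=F_2=F_3=0$.

\begin{lemma}\label{lem:B}
After rescaling a row of $\Sigma$ we have $\bar F_i=P_i$. The scheme $B$ is finite and does not meet the conic $\Delta=0$. Put $E=H^0(B,\OO_B)$ and fix a trivialization of $\OO_B(1)$. Then restriction to $B$ gives an isomorphism $R_1\cong E$ and an exact sequence
\begin{equation}\label{eq:seqB}
0\longrightarrow k^3\xrightarrow{\ a\mapsto a\cdot F\ }R_2\longrightarrow E\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\bar\Sigma$ has rank less than two at some point of $l_{\bar k}$. Then a nonzero combination of its rows is divisible by a linear form, and dividing gives a linear syzygy, which is impossible. So the $\bar F_i$ have no common zero, which says that $B$ misses the conic. As any curve in $\Pi$ meets the conic, $B$ is finite. The triples $(\bar F_i)$ and $(P_i)$ both lie in the kernel of $\bar\Sigma$, so they are proportional. Neither has a common factor, so the ratio is a constant.

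Since the maximal minors of $\Sigma$ vanish in codimension two, the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis95} says that
\[
0\longrightarrow\OO(-3)^2\xrightarrow{\ \Sigma^T\ }\OO(-2)^3\xrightarrow{\ F\ }\OO\longrightarrow\OO_B\longrightarrow0
\]
is exact. Twist by $\OO(1)$ and by $\OO(2)$. The last two assertions follow because $\OO(-1)$ and $\OO(-2)$ have no cohomology and $\OO$ has no higher cohomology.
\end{proof}

We now regard $\Delta$ as a unit of the three-dimensional algebra $E$.

\begin{proposition}\label{prop:type}
$\Type(l)=\langle N_{E/k}(\Delta)\rangle$.
\end{proposition}

\begin{proof}
We first show that $b\in\Pi(L)$ lies on $B$ if and only if $U_b=U_M$ for a double point $M\in\PP^2(L)$. Let $Q_1,Q_2$ be a basis of $U_b$. The matrix $\Sigma$ drops rank at $b$ if and only if there is a nonzero syzygy with entries in $U_b$. This is the same as a relation $Q_1w_1+Q_2w_2=0$ with $w_1,w_2\in W\otimes L$ not both zero. If $b\in B$, then $Q_1$ and $Q_2$ are coprime, so $(w_1,w_2)=(QQ_2,-QQ_1)$ for a quadric $Q\neq0$. Thus $Q\cdot U_b=W_M$ for a double point $M$. Conversely, a double point gives a relation of this form.

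Let $m_b$ be the length of $\OO_{B,b}$. Then
\[
N_{E/k}(\Delta)=\prod_{b\in B}N_{k(b)/k}(\Delta(b))^{m_b},
\]
and $\Delta(b)$ is the degree of the Segre involution belonging to $b$. If $C$ covers a conic, then $B$ has a single point, which is rational and has $m_b=3$, and we are done.

Let $C$ be birational. The projections from two different points together generate the function field of $l$, so different double points give different pencils. Hence the double points $M$ correspond bijectively to the points $b$ of $B$, with the same residue fields. It remains to see that $m_b\equiv\delta_M\pmod2$. Inseparable degrees are odd, so for this we may take $k=\bar k$. Both sets of multiplicities are positive and add up to 3. They therefore agree as soon as $m_b\ge2$ implies $\delta_M\ge2$.

Choose bases so that $P_1=QQ_1$, $P_2=QQ_2$, and the first row of $\Sigma$ is $(Q_2,-Q_1,0)$. Then $Q_i$ divides $F_i$ in $R$ for $i=1,2$, so $F_i=QQ_i$ as a product of linear forms on $\Pi$. If $Q(b)\ne0$, it follows that $m_b=1$. So $m_b\ge2$ forces $Q\in U_b$, that is, $Q^2\in W_M$. Some line through $M$ then pulls back to twice the fibre over $M$. This cannot happen at a node or at an ordinary cusp, so $\delta_M\ge2$.
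\end{proof}

The last paragraph only matches multiplicities. It is not needed when the quartic has three distinct double points.

\section{The type and the local index agree}\label{sec:equal}

By \eqref{eq:index} and Proposition \ref{prop:type}, Theorem \ref{thm:main} is the following statement.

\begin{proposition}\label{prop:det}
The elements $\det A$ and $N_{E/k}(\Delta)$ of $k^\times$ differ by a square.
\end{proposition}

\begin{proof}
Consider
\[
G=\begin{pmatrix}y&-z\\-x&y\end{pmatrix},\qquad\det G=\Delta,
\]
and the sequence
\begin{equation}\label{eq:seqG}
0\longrightarrow R_1^2\xrightarrow{\ G\ }R_2^2\xrightarrow{\ \rho\ }V_5\longrightarrow0,\qquad\rho(g,g')=u\bar g+v\bar g' .
\end{equation}
The map $G$ is injective, $\rho$ is surjective, $\rho G=0$, and the dimensions are $6$, $12$, $6$. So the sequence is exact. Define
\[
\Phi\colon(k^3\oplus R_1)^2\to R_2^2,\qquad\big((a,g),(a',g')\big)\mapsto\begin{pmatrix}a\cdot F\\a'\cdot F\end{pmatrix}+G\begin{pmatrix}g\\g'\end{pmatrix}.
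\]
We compute $\det\Phi$ twice, using the standard basis of $k^3$ and fixed monomial bases of $R_1$ and $R_2$.

\emph{Using \eqref{eq:seqG}.} The map $\Phi$ takes $R_1^2$ isomorphically onto $\ker\rho$, in a way that does not involve $F$. The induced map of quotients $k^3\oplus k^3\to V_5$ is $(a,a')\mapsto\sum(a_iu+a_i'v)P_i$, which is $A$. Hence
\[
\det\Phi=c\cdot\det A,
\]
where $c\in k^\times$ is a constant that depends neither on $f$ nor on $\Sigma$.

\emph{Using \eqref{eq:seqB}.} Choose a linear splitting $\eta\colon E\to R_2$. By Lemma \ref{lem:B}, the map
\[
\theta\colon k^3\oplus R_1\to R_2,\qquad(a,g)\mapsto a\cdot F+\eta(g|_B)
\]
is an isomorphism. The endomorphism $(\theta\oplus\theta)^{-1}\Phi$ is the identity on $k^3\oplus k^3$. On the quotient $R_1^2\cong E^2$ it is multiplication by the matrix $G|_B$. The determinant over $k$ of an $E$-linear endomorphism of $E^2$ is the norm of its determinant over $E$ \cite[III, \S9.4]{Bou}. Hence
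\[
\det\Phi=(\det\theta)^2\cdot N_{E/k}(\Delta).
\]

So $c\cdot\det A$ and $N_{E/k}(\Delta)$ differ by a square for every simple line. To find $c$, take $(P_1,P_2,P_3)=(u^4,u^2v^2,v^4)$, the test case of \cite[\S3.3]{FK21}. Here $A$ is the identity matrix, and $\Sigma$ has rows $(z,-x,0)$ and $(0,z,-x)$. Thus $F=(x^2,xz,z^2)$, and trivializing $\OO_B(1)$ by $y$ gives $\Delta=1$ in $E$. Therefore $c$ is a square.
\end{proof}

\begin{remark}\label{rem:alln}
For a simple line on a hypersurface of degree $2n-1$ in $\PP^{n+1}$, only the numbers change. There are $n$ forms $P_i\in V_{2n-2}$ and $n-1$ independent quadratic syzygies. The signed maximal minors $F_i\in R_{n-1}$ define a scheme $B$ of length $\binom n2$. Its points are the pencils $U$ with $Q\cdot U\subset W$ for some $Q\neq0$ of degree $2n-4$, that is, the residual pencils of the $(2n-4)$-secants of codimension two. Lemma \ref{lem:B} and the proof above go through with $k^n,R_{n-2},R_{n-1},V_{2n-1}$ in place of $k^3,R_1,R_2,V_5$. The test case is $F_i=x^{n-i}z^{i-1}$. We get
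\[
\langle\det A\rangle=\Big\langle\prod_{b\in B}N_{k(b)/k}(\Delta(b))^{m_b}\Big\rangle,
\]
which for reduced $B$ is the formula of \cite{EMP}.
\end{remark}

\section{A dynamic computation of the Euler number}\label{sec:count}

By Theorem \ref{thm:main} applied over each $k(l)$, the sum in Theorem \ref{thm:count} is $e:=\sum_l\ind_l\sigma_f$, where $X=\{f=0\}$. Over any field, the sum of the local indices is the same for all sections with isolated zeros \cite[Theorem 1.1]{BW23}. We compute it with a convenient section over an extension of $k$.

\subsection{A quintic with fifteen lines}

Let $K_0$ be an infinite field and $q$ an anisotropic quadratic form in five variables over $K_0$. Choose linear forms $\lambda_1,\dots,\lambda_5,\mu_1,\mu_2,\mu_3,\nu$ of which any four are independent, and set
\[
h=\lambda_1\lambda_2\lambda_3\lambda_4\lambda_5+q\,\mu_1\mu_2\mu_3+q^2\nu .
\]
The quintic $\{h=0\}$ contains the fifteen distinct lines $l_{ij}=\{\lambda_i=\mu_j=\nu=0\}$.

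\begin{lemma}\label{lem:15}
If $q$ stays anisotropic over an extension $L$ of $K_0$, then the $l_{ij}$ are the only $L$-lines on $\{h=0\}$. Each $l_{ij}$ is simple, and its local index is $\langle d_{ij}\rangle$, where $d_{ij}$ is a product of nonzero values of $q$.
\end{lemma}

\begin{proof}
Let $l$ be an $L$-line with $h|_l=0$. The binary form $q|_l$ is irreducible and divides $\prod\lambda_i|_l$, so some $\lambda_i$ vanishes on $l$. Dividing by $q|_l$ and repeating the argument, some $\mu_j$ vanishes on $l$, and then so does $\nu$.

At $l_{ij}$ use $(x_1,x_2,x_3)=(\lambda_i,\mu_j,\nu)$, and write $q$ also for its restriction to the line. Then $(P_1,P_2,P_3)=(p_1,\,qp_2,\,q^2)$, where $p_1$ and $p_2$ are products of four and of two nonzero linear forms. Put $v=1$ and $q_0=q(1,0)$. The basis $u,1,uq,q,uq^2,q^2$ of $V_5$ has determinant $q_0^6$ with respect to the monomials. In this basis $A$ is block triangular, and its diagonal blocks are multiplication by $p_1$, $p_2$ and $1$ on the field $K_0[u]/(q)$. The norm of $\gamma u+\beta$ from this field is $q(\beta,-\gamma)/q_0$. Hence $\det A$ is the product of the six nonzero values $q(\beta,-\gamma)$, one for each linear factor of $p_1p_2$.
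\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

We need three standard facts about the Witt ring $\Witt$, all found in \cite{Lam05}.
\begin{enumerate}
\item For a field $L$ of characteristic not 2, $\Witt(L((t)))=\Witt(L)\oplus\langle t\rangle\Witt(L)$ (Springer's theorem, Chapter VI, \S1).
\item A Pfister form $\pi=\langle1,t_1\rangle\cdots\langle1,t_r\rangle$ is hyperbolic if it is isotropic, and $\langle a\rangle\pi\cong\pi$ for each nonzero value $a$ of $\pi$ (Chapter X, \S1).
\item For a finite separable extension $L/K$ and forms $\pi$ over $K$ and $\beta$ over $L$, we have $\pi\cdot\Tr_{L/K}\beta\cong\Tr_{L/K}(\pi\beta)$ (Chapter VII, \S1).
\end{enumerate}
Take
\[
K_0=k((t_1))\cdots((t_4)),\qquad K=K_0((s)),\qquad\pi=\langle1,t_1\rangle\cdots\langle1,t_4\rangle,
\]
and let $q=\langle1,t_1,t_2,t_3,t_4\rangle$, a subform of $\pi$. By the first fact, the map $\Witt(k)\to\Witt(K)$, $w\mapsto\pi w$, is injective. In particular $\pi$ is not hyperbolic. So $q$ is anisotropic over $K_0$, and we can form $h$.

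Having a non-simple line is a closed condition on quintics, because the Grassmannian is proper. It fails for $f$, so it fails for the generic member of the pencil spanned by $f$ and $h$. Thus all lines on the quintic $h+sf$ over $K$ are simple. Trace forms commute with base change, so the local indices of these lines add up to the image of $e$ in $\GW(K)$.

By Hensel's lemma each $l_{ij}$ lifts to a zero of $\sigma_{h+sf}$ over $K_0[[s]]$. The Jacobian there lies in $d_{ij}(1+sK_0[[s]])$, so the local index is $\langle d_{ij}\rangle$. By the second fact, $\pi\langle d_{ij}\rangle=\pi$.

Let $l$ be any other line on $h+sf$. Its field of definition $L$ is a complete discretely valued field, with some residue field $L_0$. By properness, $l$ reduces to an $L_0$-line on $\{h=0\}$. This is none of the $l_{ij}$, since a simple zero has only one lift. By Lemma \ref{lem:15}, $q$ is isotropic over $L_0$, and by Hensel's lemma also over $L$. So $\pi$ is hyperbolic over $L$, and the third fact shows that $\pi$ annihilates the local index of $l$ in $\Witt(K)$.

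Adding up, $\pi e=15\pi$ in $\Witt(K)$, and so $e=15\langle1\rangle$ in $\Witt(k)$. The rank of $e$ is the classical number
\[
\deg c_6(\mathcal E)=25\deg\big(c_2(4c_1^2+9c_2)(6c_1^2+c_2)\big)=25\,(24\cdot2+58+9)=2875,
\]
where $c_i=c_i(\mathcal S^*)$. An element of $\GW(k)$ is determined by its rank and its Witt class. Hence
\[
e=15\langle1\rangle+1430\big(\langle1\rangle+\langle-1\rangle\big)=1445\langle1\rangle+1430\langle-1\rangle.\eqno\qed
\]

\begin{remark}
Take $K_0=\RR$ and $q$ positive definite in Lemma \ref{lem:15}. Then $\{h=0\}$ has exactly 15 real lines, all simple. Since the real Grassmannian is compact, the same holds for all nearby real quintics. So the lower bound of 15 real lines on a general real quintic is attained. This was shown by Brazelton \cite[Theorem 4.2]{Bra26} through a certified numerical computation.
\end{remark}

\end{document}
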